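\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Maximal non-injectivity sets]{Maximal non-injectivity sets for a spherical mean transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper concerns the sets of centers whose spherical means fail to determine a compactly supported function on $\RR^n$. In its usual form, the Agranovsky--Quinto conjecture says that these are exactly the subsets of unions of a harmonic cone and an algebraic set of codimension at least two. This statement is shown to be false in every dimension $n\geq 3$. Almost every harmonic cone of degree at least three becomes a set of injectivity when any one point is added to it, and for almost every quadratic harmonic cone two points suffice. The other half of the conjecture, that a non-injectivity hypersurface must be a cone, is not settled in general. It is proved here for hypersurfaces that have a singular point of generic type and multiplicity at least three.
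\end{abstract}

\section{Introduction}

The spherical mean transform takes a function $f\in C_c(\RR^n)$ to its averages
$$
Rf(x,t)=\int_{|\theta|=1}f(x+t\theta)\,d\theta,\qquad x\in\RR^n,\ t\geq 0 .
$$
In thermoacoustic tomography \cite{KuKu} and in approximation by radial functions \cite{LP}, the centers $x$ are confined to a set $S\subset\RR^n$, and the first question is whether the restricted data determine $f$. If they do, $S$ is called a {\it set of injectivity}. Thus $S$ fails to be such a set exactly when it lies in
$$
S[f]:=\{x\in\RR^n:\ Rf(x,t)=0\mbox{ for all }t\geq 0\}
$$
for some non-zero $f\in C_c(\RR^n)$.

In the plane the answer is known. Agranovsky and Quinto \cite{AQ} proved that $S$ is not a set of injectivity if and only if it is contained in the union of a finite set and a system of concurrent lines with equal angles between neighbors. Such a system is a translate of the zero set of a homogeneous harmonic polynomial. For a non-zero real homogeneous harmonic polynomial $h$ on $\RR^n$, we call $\Sigma_h:=\{x\in\RR^n: h(x)=0\}$ a {\it harmonic cone}. The planar theorem led to the following conjecture, which goes back to \cite{AQ}. It is stated in this two-sided form in \cite{AmbKuc,KuKu} and, for odd $n$, in \cite{Agr15}.

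\begin{conjecture}
A set $S\subset\RR^n$ is not a set of injectivity if and only if $S\subset(a+\Sigma_h)\cup F$, where $a\in\RR^n$, $\Sigma_h$ is a harmonic cone, and $F$ is an algebraic set of codimension at least two.
\end{conjecture}

Most of the effort has gone into the ``only if'' half. It is known for cones \cite{AVZ} and for finitely supported distributions \cite{AQ2}, and there are results for convex supports \cite{AmbKuc} and for ruled surfaces in $\RR^3$ \cite{Agr15}. The ``if'' half looks harmless by comparison. A harmonic cone is not a set of injectivity, as the functions $\phi(|x|)h(x)$ show, and neither is an algebraic set of codimension two \cite{Agr00}. However, the conjecture asks for a {\it single} function that serves both sets. For this one needs many functions that are invisible from $\Sigma_h$, and hence many harmonic polynomials divisible by $h$.

Here the plane is a poor guide, since $\Im(x_1+ix_2)^m$ divides $\Im(x_1+ix_2)^{jm}$ for every $j$. In higher dimensions little is known about the harmonic multiples of a given polynomial \cite{AKr,LM}. Mangoubi and Weller Weiser \cite{MW} asked whether the harmonic functions that vanish on a non-degenerate quadratic harmonic cone in $\RR^3$ form a finite-dimensional space. They noted that the answer was not known for any such cone, and they gave arithmetic evidence for finiteness in the circular case.

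We will find all harmonic multiples of a generic harmonic polynomial, for every degree $m\geq 2$ and every $n\geq 3$, and conclude that {\bf the conjecture, as stated above, is false in every dimension $n\geq 3$}. For instance, the cone
\begin{equation}\label{E:example}
x_1^2+\pi x_2^2=(1+\pi)x_3^2
\end{equation}
together with the two points $(1,0,0)$ and $(1,1,2)$ is a set of injectivity in $\RR^3$. We also prove the ``only if'' half for a new class of hypersurfaces, singled out by a condition at one point. In general that half is left open.

The analytic part of the argument comes from the work of Agranovsky, Finch and Kuchment \cite{AFK} on the range of the transform. They divide the Fourier--Bessel coefficients of the data by Bessel functions, and they read the moment conditions as the order of the zero of the quotients at the origin. A triangular system produced by local information at one point then shows that these conditions hold. We use the same ingredients in the opposite direction. Local information at a singular point of $S[f]$ produces a triangular system, by which all the quotients are polynomial multiples of one entire function. The moment conditions then force all but finitely many of the quotients to vanish.

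The results are stated in Section \ref{S:result} and proved in Sections \ref{S:analytic} and \ref{S:algebraic}. Section \ref{S:remarks} collects some remarks.

\section{Formulation of the results}\label{S:result}

We begin with notation and terminology.

Let $\PP_l$ be the space of homogeneous polynomials of degree $l$ on $\RR^n$ with complex coefficients, and let $\HH_l\subset\PP_l$ consist of the harmonic ones. For a homogeneous polynomial $P$, let $\HH(P)$ be the space of all harmonic polynomials divisible by $P$. It is spanned by its homogeneous elements.

Fix a basis of $\HH_m$ consisting of polynomials with rational coefficients. A real $h\in\HH_m$ is called {\it generic} if its coordinates in this basis are algebraically independent over $\QQ$. The non-generic $h$ lie in a countable union of proper algebraic subsets, so almost every $h$ is generic. When $m=2$, we use orthonormal coordinates in which $h$ is diagonal, and we put $\Pi(x)=x_1x_2\cdots x_n$.

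By a {\it hypersurface} we mean the real zero set $Z$ of a real polynomial $P$ whose irreducible real factors are simple and change sign. Any polynomial that vanishes on $Z$ is then divisible by $P$ \cite[Theorem 4.5.1]{BCR}. The {\it leading form} of $Z$ at $a\in Z$ is the lowest non-zero homogeneous part of $P(a+x)$.

A harmonic cone of positive degree is a hypersurface, with $P=h$. Indeed, suppose that $h=qv$, where $q$ is non-constant and does not change sign. Since $\deg v<\deg h$, the integral of $hv=qv^2$ over the unit sphere is zero, which is impossible. This argument is due to Brelot and Choquet \cite{BC}.

Our main result is the following.

\begin{theorem}\label{T:Main}
Let $n\geq 3$, and let $h\in\HH_m$ be generic.
\begin{enumerate}
\item If $m\geq 3$, then $\Sigma_h\cup\{p\}$ is a set of injectivity for every $p\notin\Sigma_h$.
\item If $m=2$, then $\Sigma_h\cup\{p,q\}$ is a set of injectivity whenever $p,q\notin\Sigma_h$, $\Pi(p)=0$, and $\Pi(q)\neq0$.
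\item Let $m\geq 3$, and let $Z$ be a hypersurface with leading form $h$ at a point $a$. Then a set $S\supset Z$ is a set of injectivity unless $S=Z=a+\Sigma_h$.
\end{enumerate}
\end{theorem}

Each of (1) and (2) refutes the conjecture, with a finite set $F$. Statement (3) confirms the ``only if'' half for all sets that contain such a hypersurface $Z$, and shows that for them no set $F$ occurs.

Theorem \ref{T:Main} rests on two results, one analytic and one algebraic.

\begin{theorem}\label{T:analytic}
Let $Z=P^{-1}(0)$ be a hypersurface whose leading form $P_k$ at a point $a\in Z$ satisfies $\dim\HH(P_k)\leq 1$. Suppose that $Z\subset S[f]$ for a non-zero $f\in C_c(\RR^n)$. Then $P(a+x)=P_k(x)$, the space $\HH(P_k)$ is spanned by a real homogeneous polynomial $H\neq0$, and
$$
f(a+x)=\phi(|x|)H(x)\quad (x\neq 0),\qquad S[f]=a+\Sigma_H
$$
for some function $\phi$.
\end{theorem}

\begin{theorem}\label{T:algebraic}
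Let $n\geq 3$, and let $h\in\HH_m$ be generic. Then
$$
\HH(h)=\CC h\quad\mbox{if }m\geq 3,\qquad \HH(h)=\CC h\oplus\CC\,\Pi h\quad\mbox{if }m=2 .
$$
For $n=3$, the second equality holds for every $h=ax_1^2+bx_2^2-(a+b)x_3^2$ with $a/b$ transcendental.
\end{theorem}

The last sentence answers the question of \cite{MW} for all but countably many quadratic harmonic cones in $\RR^3$, up to rotation.

Statement (3) of Theorem \ref{T:Main} follows at once from Theorems \ref{T:analytic} and \ref{T:algebraic}, and (1) is its special case $Z=\Sigma_h$. Statement (2) is derived at the end of Section \ref{S:analytic}. That derivation uses only the description of $\HH(h)$, so it also covers the example (\ref{E:example}).

\section{Proof of Theorem \ref{T:analytic}}\label{S:analytic}

We may assume that $a=0$. Put $\nu=n/2-1$, and let
\begin{equation}\label{E:bessel}
j_p(\lambda)=\sum_{i=0}^\infty\frac{\Gamma(p+1)\,(-\lambda^2/4)^i}{i!\,\Gamma(p+i+1)}
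\end{equation}
be the normalized Bessel function. Up to a constant factor, the Fourier--Bessel transform of $Rf(x,t)$ in $t$ is
\begin{equation}\label{E:u}
u(x,\lambda):=\int j_\nu(\lambda|x-y|)f(y)\,dy=\sum_{j=0}^\infty C_j\lambda^{2j}Q_j(x),
\end{equation}
where $C_j\neq0$ and $Q_j(x)=\int|x-y|^{2j}f(y)\,dy$. By the Weierstrass approximation theorem, $S[f]$ is the common real zero set of the polynomials $Q_j$, as was observed in \cite{LP,AQ}. Equivalently, $x\in S[f]$ if and only if $u(x,\cdot)\equiv0$. If $Z\subset S[f]$, then $P$ divides every $Q_j$.

The first lemma is a form of the factorization and the moment conditions used in \cite{AKQ,AFK}. Let $Y_{l,i}$ be a real basis of $\HH_l$ that is orthonormal on the unit sphere.

\begin{lemma}\label{L:moments}
There is a locally uniformly convergent expansion
\begin{equation}\label{E:expansion}
u(x,\lambda)=\sum_{l=0}^\infty G_l(x,\lambda)\,j_{\nu+l}(\lambda|x|),\qquad G_l(x,\lambda)=\sum_i G_{l,i}(\lambda)Y_{l,i}(x),
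\end{equation}
where the $G_{l,i}$ are even entire functions with the following properties:
\begin{enumerate}
\item $G_{l,i}$ vanishes at $\lambda=0$ to order at least $2l$;
\item $G_{l,i}\equiv0$ if and only if $\int_{|\theta|=1}f(r\theta)Y_{l,i}(\theta)\,d\theta=0$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gegenbauer's addition theorem \cite[\S11.4]{Watson} can be written as
$$
j_\nu(\lambda|x-y|)=\sum_{l,i}\gamma_l\,\lambda^{2l}\,Y_{l,i}(x)j_{\nu+l}(\lambda|x|)\,Y_{l,i}(y)j_{\nu+l}(\lambda|y|),\qquad\gamma_l\neq0 .
$$
This gives (\ref{E:expansion}) with
$$
G_{l,i}(\lambda)=\gamma_l\,\lambda^{2l}\int Y_{l,i}(y)\,j_{\nu+l}(\lambda|y|)f(y)\,dy ,
$$
and (1) follows. The integral vanishes identically if and only if $f$ is orthogonal to $|y|^{2j}Y_{l,i}(y)$ for all $j$. The Weierstrass theorem now gives (2).
\end{proof}

By (\ref{E:expansion}), the part of degree $l$ of the Taylor series of $u$ in $x$ is
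\begin{equation}\label{E:ul}
u_l=G_l+\sum_{1\leq i\leq l/2}\beta_{l,i}\,\lambda^{2i}|x|^{2i}G_{l-2i},
\end{equation}
with constants $\beta_{l,i}$.

\begin{corollary}\label{C:homog}
If a homogeneous polynomial divides all $Q_j$, then it divides $G_l(\cdot,\lambda)$ for all $l$ and $\lambda$.
\end{corollary}

\begin{proof}
It divides each homogeneous part of each $Q_j$, and hence each $u_l(\cdot,\lambda)$. The claim follows from (\ref{E:ul}) by induction on $l$.
\end{proof}

We now impose the hypotheses of Theorem \ref{T:analytic} and write $P=P_k+P_{k+1}+\dots$ with $P_i\in\PP_i$. The next lemma extracts a common factor from all the functions $G_l$.

\begin{lemma}\label{L:factor}
The space $\HH(P_k)$ is spanned by a real polynomial $H\in\HH_D$, $H\neq0$, for some $D$. One has $G_l=0$ for $l<D$ and $G_D=e(\lambda)H$, where $e\not\equiv0$ is entire. For $l\geq D$,
$$
G_l(x,\lambda)=e(\lambda)\,p_l(x,\lambda),
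$$
where $p_l$ is a polynomial, even in $\lambda$ and of degree at most $l-D$ in $\lambda$.
\end{lemma}

\begin{proof}
Since $P$ divides all $Q_j$, formula (\ref{E:u}) gives $u=Pw$ with a formal power series $w$ in $x$ and $\lambda^2$. Let $w_s$ be its part of degree $s$ in $x$, with $w_s=0$ for $s<0$. Comparison with (\ref{E:ul}) yields the triangular system
\begin{equation}\label{E:triangular}
G_l-P_k\,w_{l-k}=\sum_{i\geq1}P_{k+i}\,w_{l-k-i}-\sum_{1\leq i\leq l/2}\beta_{l,i}\,\lambda^{2i}|x|^{2i}G_{l-2i}.
\end{equation}
Consider the linear map
\begin{equation}\label{E:map}
\HH_l\oplus\PP_{l-k}\to\PP_l,\qquad(G,v)\mapsto G-P_kv .
\end{equation}
Its kernel is isomorphic to $\HH(P_k)\cap\PP_l$.

If $\HH(P_k)=0$, then (\ref{E:triangular}) gives $G_l=0$ and $w_{l-k}=0$ for all $l$, by induction. Then $f=0$ by Lemma \ref{L:moments}, contrary to the assumption. So $\HH(P_k)$ is spanned by one homogeneous polynomial $H$, of some degree $D$. It can be chosen real, because $P_k$ is real. The same induction shows that $G_l$ and $w_{l-k}$ vanish for $l<D$, and that
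$$
G_D=e(\lambda)H,\qquad w_{D-k}=e(\lambda)H/P_k
$$
with an even entire function $e$.

We claim that, for $l\geq D$, both $G_l$ and $w_{l-k}$ are products of $e(\lambda)$ and polynomials that are even and of degree at most $l-D$ in $\lambda$. This holds for $l=D$. If $l>D$ and it holds for the smaller indices, then the right hand side of (\ref{E:triangular}) is such a product. The map (\ref{E:map}) is injective and so has a left inverse, which does not depend on $\lambda$. Applying it proves the claim for $l$. Finally, $e\not\equiv0$, since otherwise all $G_l$ would vanish.
\end{proof}

The degree of $p_l$ in $\lambda$ grows at most like $l$, while the moment conditions require a zero of order $2l$. This is the decisive point.

\begin{lemma}\label{L:finite}
Only finitely many of the functions $G_l$ are non-zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be the order of the zero of $e$ at $\lambda=0$. If $G_{l,i}\not\equiv0$, then Lemma \ref{L:factor} shows that its zero at $\lambda=0$ has order at most $\sigma+l-D$. By Lemma \ref{L:moments}, this order is at least $2l$. Hence $l\leq\sigma-D$.
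\end{proof}

After division by $e$, we are essentially dealing with a distribution supported at the origin, and the next lemma is close to the results of \cite{AQ2} on that case. We give a direct proof.

\begin{lemma}\label{L:cone}
The polynomial $P$ is homogeneous.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:factor} and \ref{L:finite},
\begin{equation}\label{E:finite}
\frac{u(x,\lambda)}{e(\lambda)}=\sum_{l,i}\lambda^{2i}H_{l,i}(x)\,j_{\nu+l}(\lambda|x|).
\end{equation}
The sum is finite, $H_{l,i}\in\HH_l$, only the pairs with $i\geq 0$ and $l-2i\geq D$ occur, and $H_{D,0}=H$. The identity extends to $x\in\CC^n$, with $|x|^2$ read as $\xi:=x_1^2+\dots+x_n^2$.

Let $x\in\CC^n$, $P(x)=0$, and $\xi\neq0$. Then all $Q_j(x)$ vanish, and so does every Taylor coefficient of (\ref{E:finite}) in $\lambda$. We multiply the coefficient of $\lambda^{2j}$ by $j!\,\Gamma(\nu+j+1)(-\xi/4)^{-j}$ and use (\ref{E:bessel}). For large $j$ this gives
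$$
\sum_{l,i}\Gamma(\nu+l+1)\Big(\frac{-4}{\xi}\Big)^{i}H_{l,i}(x)\,
\frac{j!\;\Gamma(\nu+j+1)}{(j-i)!\;\Gamma(\nu+l+j-i+1)}=0 .
$$
The last fraction is asymptotic to $j^{2i-l}$. Multiplying by $j^D$ and letting $j\to\infty$, we obtain
$$
\sum_{i\geq 0}\Gamma(\nu+D+2i+1)\Big(\frac{-4}{\xi}\Big)^{i}H_{D+2i,i}(x)=0 .
$$
The left hand side is a rational function, homogeneous of degree $D$. It is not identically zero, since on the real unit sphere its terms are mutually orthogonal and the first one is non-zero. After multiplication by a high power of $\xi$, it becomes a non-zero homogeneous polynomial that vanishes at all complex zeros of $P$. By the Nullstellensatz, $P$ divides a power of this polynomial. A divisor of a non-zero homogeneous polynomial is homogeneous.
\end{proof}

Thus $P=P_k$. By Corollary \ref{C:homog}, all $G_l(\cdot,\lambda)$ lie in $\HH(P_k)=\CC H$, so that
$$
u(x,\lambda)=e(\lambda)H(x)\,j_{\nu+D}(\lambda|x|).
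$$
It follows that $S[f]=\Sigma_H$. We may choose the basis of $\HH_D$ so that $Y_{D,1}$ is proportional to $H$, and then Lemma \ref{L:moments}(2) gives $f(x)=\phi(|x|)H(x)$. This proves Theorem \ref{T:analytic}.

We can also derive statement (2) of Theorem \ref{T:Main} from Theorem \ref{T:algebraic}. Let $\Sigma_h\cup\{p,q\}\subset S[f]$. By Corollary \ref{C:homog},
$$
u(x,\lambda)=e_1(\lambda)h(x)\,j_{\nu+2}(\lambda|x|)+e_2(\lambda)\Pi(x)h(x)\,j_{\nu+n+2}(\lambda|x|)
$$
with entire functions $e_1$ and $e_2$. Putting $x=p$ gives $e_1\equiv0$, and putting $x=q$ then gives $e_2\equiv0$. Hence $f=0$.

\section{Proof of Theorem \ref{T:algebraic}}\label{S:algebraic}

The space $\HH(h)\cap\PP_d$ is isomorphic to the kernel of the map $w\mapsto\Delta(hw)$ on $\PP_{d-m}$. The minors of this map are polynomials with rational coefficients in the coordinates of $h$. So, for every $d$, the dimension of the kernel at a generic $h$ is the least possible on $\HH_m$. If $h=\sum c_ix_i^2$ and $\sum c_i=0$, then $\Delta(\Pi h)=6\Pi\sum c_i=0$. Hence the polynomials listed in the theorem do lie in $\HH(h)$. It remains to find, for each $n$ and $m$, one $h$ with no other harmonic multiples. We obtain it by perturbing a polynomial that does not depend on the last variable.

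Write $x=(x',z)$ with $x'\in\RR^N$, $N=n-1$, and put $\rho=|x'|$. Let $\HH'_s$ be the space of harmonic homogeneous polynomials of degree $s$ in $x'$. By the usual separation of variables, each $g\in\HH_d$ has a unique representation
\begin{equation}\label{E:branch}
g=\sum_{s=0}^d y_s(x')\,T_s^d,\qquad y_s\in\HH'_s ,
\end{equation}
and every such sum is harmonic. Here $T^d_s$ is a polynomial in $z$ and $\rho^2$ with rational coefficients, and
\begin{equation}\label{E:tau}
T_s^d=z^{d-s}-\tau_s^d\,\rho^2z^{d-s-2}+\dots,\qquad\tau_s^d=\frac{(d-s)(d-s-1)}{2(2s+N)} .
\end{equation}
The value of $\tau_s^d$ follows from $\Delta(\rho^2y_s)=2(2s+N)y_s$.

Let $P_0\in\HH'_m$ be non-zero. We will compute in the graded ring $\CC[x']/(P_0)$, and we denote by $\overline{\HH}_s$ the image of $\HH'_s$ in it.

\begin{lemma}\label{L:obstruction}
Let $g\in\HH_d$ be congruent to $\sum_s b_sz^{d-s}$ modulo $P_0$, where $b_s\in\CC[x']/(P_0)$ has degree $s$.
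\begin{enumerate}
\item $P_0$ divides $g$ if and only if it divides all $y_s$ in (\ref{E:branch}).
\item If $b_s=0$ for $s<s_0$, then
$$
b_{s+2}+\tau_s^d\rho^2b_s\in\overline{\HH}_{s+2}\qquad\mbox{for }s\in\{s_0,s_0+1\},\ s\leq d-2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar y_s$ be the image of $y_s$. By (\ref{E:branch}) and (\ref{E:tau}),
$$
b_s=\bar y_s-\tau^d_{s-2}\,\rho^2\bar y_{s-2}+(\mbox{multiples of }\bar y_{s-4},\bar y_{s-6},\dots).
$$
By induction, if $b_s=0$ for $s<s_0$, then $\bar y_s=0$ for $s<s_0$. This gives (1). For $s=s_0$ and $s=s_0+1$ it gives $b_s=\bar y_s$ and $b_{s+2}=\bar y_{s+2}-\tau_s^d\rho^2b_s$, which is (2).
\end{proof}

Now let $A\in\HH_m$, and consider the pencil $P_0+tA$. For $d\geq m$, let $W_d$ be the space of all $w\in\PP_{d-m}$ such that
\begin{itemize}
\item $P_0w$ is harmonic, and
\item $Aw$ is congruent modulo $P_0$ to an element of $\HH_d$.
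\end{itemize}

\begin{lemma}\label{L:pencil}
Let $r_d$ be the dimension over $\CC(t)$ of the kernel of the map $w\mapsto\Delta((P_0+tA)w)$ on $\PP_{d-m}\otimes\CC(t)$. Then $r_d\leq\dim W_d$. The equality
$$
\dim\big(\HH(P_0+tA)\cap\PP_d\big)=r_d
$$
holds for all but finitely many $t\in\CC$. If $P_0$ and $A$ have rational coefficients, it holds for all transcendental $t$.
\end{lemma}

\begin{proof}
The last two statements follow by considering minors. The elements of the kernel that are polynomial in $t$ form a direct summand of rank $r_d$ in the free $\CC[t]$-module $\PP_{d-m}\otimes\CC[t]$. Their values at $t=0$ therefore fill a space of dimension $r_d$. If $w_0+tw_1+\dots$ is such an element, then $P_0w_0$ and $Aw_0+P_0w_1$ are harmonic, so $w_0\in W_d$.
\end{proof}

We first treat dimension three, and then raise the dimension by induction.

\subsection*{Dimension three}
Here $N=2$. Put $\zeta=x_1+ix_2$ and $\Lambda=d(d+1)$, and take
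\begin{equation}\label{E:pencil}
P_0=\Im\zeta^m,\qquad
A=\begin{cases}T_0^m+x_1T_1^m,& m\geq3,\\ T_0^2=z^2-\rho^2/2,& m=2.\end{cases}
\end{equation}
The harmonic polynomials in $x'$ divisible by $P_0$ are spanned by $\Im\zeta^\mu$, where $\mu=m,2m,\dots$ By Lemma \ref{L:obstruction}(1), a non-zero $w\in W_d$ thus satisfies
\begin{equation}\label{E:w}
P_0w=\alpha_\mu\,\Im\zeta^{\mu}\,T^d_\mu+\alpha_{\mu+m}\,\Im\zeta^{\mu+m}\,T^d_{\mu+m}+\dots,\qquad\alpha_\mu\neq0,
\end{equation}
for some multiple $\mu$ of $m$ with $m\leq\mu\leq d$.

\begin{lemma}\label{L:mu}
The index $\mu$ in (\ref{E:w}) satisfies
\begin{equation}\label{E:mu}
(l+1)\Lambda=m(\mu+1)(\mu-m+l+1)
\end{equation}
for $l=0$, and also for $l=1$ if $m\geq3$.
\end{lemma}

\begin{proof}
Modulo $P_0$ one has $\zeta^m\equiv\bar\zeta^m$, and hence $\Im\zeta^\mu/\Im\zeta^m\equiv(\mu/m)\zeta^{\mu-m}$. Put $s=\mu-m$, and normalize $w$ so that $w\equiv\zeta^sT_\mu^d+\kappa\,\zeta^{s+m}T^d_{\mu+m}+\dots$ with a constant $\kappa$. Write $Aw\equiv\sum b_jz^{d-j}$. Then $b_j=0$ for $j<s$. For the stated values of $l$, formulas (\ref{E:tau}) and (\ref{E:pencil}) give
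$$
b_{s+l}=x_1^l\zeta^s,\qquad b_{s+l+2}=-(\tau_l^m+\tau_\mu^d)\,\rho^2x_1^l\zeta^s ,
$$
except that the harmonic term $\kappa\zeta^{s+m}$ is added to $b_{s+l+2}$ when $l+2=m$. By Lemma \ref{L:obstruction}(2),
$$
(\tau^d_{s+l}-\tau_l^m-\tau_\mu^d)\,\rho^2x_1^l\zeta^s\in\overline{\HH}_{s+l+2}.
$$

We claim that $\rho^2x_1^l\zeta^s\notin\overline{\HH}_{s+l+2}$. Treat $\zeta$ and $\bar\zeta$ as independent variables, and evaluate at the zeros $(\zeta,\bar\zeta)=(1,\omega)$ of $P_0$, where $\omega^m=1$. Since $m$ divides $s$, the elements of $\overline{\HH}_{s+l+2}$ become combinations of the characters $1$ and $\omega^{l+2}$. Our element becomes $\omega$ if $l=0$, and $(\omega+\omega^2)/2$ if $l=1$. The character $\omega$ differs from $1$ and $\omega^2$ when $m\geq2$, and also from $\omega^3$ when $m\geq3$. The claim follows from the linear independence of characters.

Therefore $\tau^d_{s+l}-\tau^d_\mu=\tau^m_l$. For $N=2$ one has
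$$
4\tau_j^d=\frac{\Lambda}{j+1}-(2d+1)+(j+1),
$$
so this equation reads
$$
\frac{(m-l)\Lambda}{(s+l+1)(\mu+1)}-(m-l)=\frac{(m-l)(m-l-1)}{l+1}.
$$
Division by $m-l$ gives (\ref{E:mu}).
\end{proof}

Let $m\geq3$. The two equations (\ref{E:mu}) give $2(\mu-m+1)=\mu-m+2$. Hence $\mu=m$, and then $\Lambda=m(m+1)$, so $d=m$. Thus $W_d=0$ for $d>m$. By Lemma \ref{L:pencil}, the polynomial $h=P_0+tA$ satisfies $\HH(h)=\CC h$ for every transcendental $t$. This settles the case $n=3$, $m\geq 3$.

For $m=2$ there is only one equation,
\begin{equation}\label{E:pell}
\Lambda=2(\mu^2-1).
\end{equation}
It determines $\mu$ from $d$. So the functional $w\mapsto\alpha_\mu$ is injective on $W_d$, and $r_d\leq1$. Equation (\ref{E:pell}) has infinitely many solutions, and a second condition is needed.

\begin{lemma}\label{L:quadric}
If $n=3$, $m=2$, and $r_d=1$, then $d=2$ or $d=5$.
\end{lemma}

\begin{proof}
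Let $P=c_1x_1^2+c_2x_2^2+c_3x_3^2$ with $c_1+c_2+c_3=0$. On the line
\begin{equation}\label{E:line}
(c_1,c_2,c_3)=(1-t/2,\,-1-t/2,\,t)
\end{equation}
one has $P=x_1^2-x_2^2+tA$, which is the pencil (\ref{E:pencil}) rotated about the $z$-axis. By homogeneity, the harmonic multiples of $P$ of degree $d$ therefore form a one-dimensional space over the field of rational functions on the plane $c_1+c_2+c_3=0$. Let $g$ span this space.

We use the operator that underlies the classical theory of Lam\'e harmonics \cite[Ch.~23]{WW}:
$$
L=\sum_{i<j}c_ic_jX_{ij}^2,\qquad X_{ij}=x_i\partial_j-x_j\partial_i .
$$
It preserves $\HH_d$. Put $q=\sum c_i^2x_i^2$. From $X_{ij}P=2(c_j-c_i)x_ix_j$ one finds
$$
LP=2P\sum_j c_j^2,\qquad
\sum_{i<j}c_ic_j(X_{ij}P)X_{ij}=2P\sum_jc_j^2x_j\partial_j-2q\sum_jc_jx_j\partial_j .
$$
Hence, modulo $P$,
$$
L(Pw)\equiv-4q\sum_j c_jx_j\partial_jw\equiv-q\,\Delta(Pw).
$$
So $L$ preserves the harmonic multiples of $P$, and $Lg=\beta g$ with a rational function $\beta(c_1,c_2,c_3)$.

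The function $\beta$ is a root of the characteristic polynomial of $L$ on $\HH_d$. That polynomial is monic and has polynomial coefficients, so $\beta$ is a polynomial. Since $g$ is unique up to a factor, $\beta$ is homogeneous of degree two. For the same reason it is symmetric, because permuting the $c_i$ and the $x_i$ simultaneously preserves $P$ and $L$. On the plane $c_1+c_2+c_3=0$, such a polynomial is a constant multiple of $c_1c_2+c_2c_3+c_3c_1$.

Now restrict to the line (\ref{E:line}). Put $M=-X_{12}^2$ and $V=X_{13}^2-X_{23}^2$. Since $\sum_{i<j} X_{ij}^2=-\Lambda$ on $\HH_d$, we get
\begin{equation}\label{E:L}
L=M+tV+t^2\Big(\frac\Lambda2-\frac34M\Big),\qquad\beta=\beta_0\Big(1+\frac34t^2\Big)
\end{equation}
with a constant $\beta_0$. Scale $g$ so that $g=g_0+tg_1+t^2g_2+\dots$ and $g_0\neq0$. Up to the rotation, $g_0$ has the form (\ref{E:w}), where $\mu$ is even and satisfies (\ref{E:pell}). If $\mu=2$, then $d=2$. So let $\mu\geq4$.

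We say that a polynomial has weight $s$ if $X_{12}$ multiplies it by $is$. In $\HH_d$, each weight from $-d$ to $d$ occurs once. The equation $Mg_0=\beta_0g_0$ shows that $\beta_0=\mu^2$ and that $g_0$ has only the weights $\pm\mu$. Let $Y\neq0$ be its component of weight $\mu$. The terms of orders $t$ and $t^2$ in $Lg=\beta g$ are
\begin{equation}\label{E:orders}
(M-\mu^2)g_1=-Vg_0,\qquad(M-\mu^2)g_2+Vg_1=\Big(\frac32\mu^2-\frac\Lambda2\Big)g_0 .
\end{equation}

One has $V=(E_+^2+E_-^2)/2$, where $E_\pm=X_{13}\pm iX_{23}$ change the weight by $\pm1$. On elements of $\HH_d$ of weight $s$, the product $E_\mp E_\pm$ is multiplication by $s(s\pm1)-\Lambda$. Together with (\ref{E:pell}), this gives
$$
E_\mp^2E_\pm^2Y=(\mu\pm1)^2(\mu\mp2)(\mu\mp4)\,Y .
$$
Since $\mu>2$, the first equation in (\ref{E:orders}) shows that the component of $g_1$ of weight $\mu\pm2$ is $\mp E_\pm^2Y/(8(\mu\pm1))$. The component of $Vg_1$ of weight $\mu$ is therefore
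$$
\frac{(\mu-1)(\mu+2)(\mu+4)-(\mu+1)(\mu-2)(\mu-4)}{16}\,Y=\frac{5\mu^2-8}{8}\,Y .
$$
In weight $\mu$, the second equation in (\ref{E:orders}) now reads $(5\mu^2-8)/8=\mu^2/2+1$. Hence $\mu=4$, and (\ref{E:pell}) gives $d=5$.
\end{proof}

By Lemmas \ref{L:pencil} and \ref{L:quadric}, the polynomial $h=x_1^2-x_2^2+tA$ satisfies $\HH(h)=\CC h\oplus\CC\,\Pi h$ for every transcendental $t$. Each form $ax_1^2+bx_2^2-(a+b)x_3^2$ with $a/b$ transcendental is proportional to one of these. This proves the theorem for $n=3$, including its last sentence.

\subsection*{Higher dimensions}
Let $N\geq3$, and assume that the theorem holds in $\RR^N$. Take a generic $P_0\in\HH'_m$, and let $A=T_0^m$.

Suppose first that $m\geq3$. By Lemma \ref{L:obstruction}(1), the only candidate for an element of $W_d$ is, up to a factor, $w=T^d_m$. In the expansion of $Aw$ one has $b_0=1$ and $b_2=-(\tau_0^m+\tau_m^d)\rho^2$. Since $\deg P_0>2$, the element $\rho^2$ does not lie in $\overline{\HH}_2$. If $w\in W_d$, then Lemma \ref{L:obstruction}(2) gives $\tau_0^d-\tau_0^m=\tau_m^d$. With $\delta=d-m$, this reads
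$$
\frac{\delta(\delta+2m-1)}{N}=\frac{\delta(\delta-1)}{2m+N},
$$
which is impossible for $\delta\geq1$. So $W_d=0$ for $d>m$.

Now let $m=2$, and rotate $\RR^N$ so that $P_0$ is diagonal. Both $P_0$ and $A=z^2-\rho^2/N$ are even in each variable, so $W_d$ is invariant under changes of sign of the variables. By Lemma \ref{L:obstruction}(1), it is then spanned by those of the two polynomials
$$
w=v\,T^d_{s+2},\qquad v=1\ (s=0)\quad\mbox{or}\quad v=x_1\cdots x_N\ (s=N),
$$
that belong to it. In the expansion of $Aw$, the lowest term is $b_s=v$, and $b_{s+2}=-(1/N+\tau^d_{s+2})\rho^2v$.

The element $\rho^2v$ does not lie in $\overline{\HH}_{s+2}$. Indeed, suppose that $\rho^2v-P_0v_1$ is harmonic, where $v_1$ is homogeneous of degree $s$. Keeping only the terms with the same parity as $v$ in each variable, we may assume that $v_1$ is a constant multiple of $v$. But $P_0v$ is harmonic and $\rho^2v$ is not.

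So $w\in W_d$ implies $\tau_s^d-\tau_{s+2}^d=1/N$. With $\delta=d-s-2\geq 0$, this reads
$$
\frac{(\delta+2)(\delta+1)}{2(2s+N)}-\frac{\delta(\delta-1)}{2(2s+N+4)}=\frac1N .
$$
The left hand side increases strictly with $\delta$. Equality holds at $\delta=0$ when $s=0$, and at $\delta=1$ when $s=N$. Thus $W_d=0$ unless $d=2$ or $d=n+2$, and in these two degrees $\dim W_d\leq1$.

In both cases, Lemma \ref{L:pencil} shows that, for all real $t$ outside a countable set, $h=P_0+tA$ has only the harmonic multiples listed in the theorem. This completes the proof of Theorem \ref{T:algebraic}, and with it the proof of Theorem \ref{T:Main}.

\section{Remarks}\label{S:remarks}

\begin{enumerate}
\item The one-sided conjecture, that every non-injectivity set lies in some $(a+\Sigma_h)\cup F$, is not contradicted by our examples, and we have not proved it in general. The proof of Lemma \ref{L:finite} needs a single common factor $e(\lambda)$. It does not apply at a generic double point, where $\dim\HH(P_k)=2$.

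\item The proof gives explicit cones in $\RR^3$ to which any one point may be added. One of them is the zero set of
$$
3x_1^2x_2-x_2^3+\pi\Big(z^3-\tfrac32z\rho^2+x_1z^2-\tfrac14x_1\rho^2\Big).
$$

\item The ``if'' half of the conjecture does hold when $\Sigma_h$ is the union of the mirrors of a finite reflection group, which explains the planar case. The skew-invariant polynomials $q$ of degree at most $K$ form a space of dimension at least $cK^n$ for large $K$. The function $e^{s|x|^2}q(\partial)e^{-s|x|^2}$ is a polynomial of degree at most $K$ in $x$ and in $s$. Its vanishing on $F\times\RR$ imposes only $O(K^{n-1})$ linear conditions on $q$. So some $q\neq0$ satisfies $q(\partial)|x|^{2j}=0$ on $F$ for all $j$. For a non-zero radial $\phi\in C_c^\infty(\RR^n)$, the function $f=q(\partial)\phi$ is then non-zero, and $\Sigma_h\cup F\subset S[f]$. We do not know whether that half holds for any cone that is not a union of hyperplanes.

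\item Genericity cannot be dropped from Theorem \ref{T:algebraic}, even for irreducible $h$. If $g$ is a homogeneous holomorphic polynomial on $\CC^k=\RR^{2k}$, then $\Im g$ divides all the harmonic polynomials $\Im g^j$.

\item Bourgain and Rudnick \cite{BR} asked which curves on the two-dimensional sphere lie in the nodal sets of spherical harmonics of arbitrarily high degree. Theorem \ref{T:algebraic} does not answer this question in general. It does show that the nodal set of almost every spherical harmonic of degree $m\geq3$ lies in the nodal set of no other spherical harmonic, apart from its constant multiples.
\end{enumerate}

\end{document}
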